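\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\wPsi}{\widetilde{\Psi}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\IC}{IC}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

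\begin{document}

\title[Local Arthur parameters with discrete diagonal restriction]
{On local Arthur parameters with discrete diagonal restriction for reductive groups and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two local Arthur packets of a $p$-adic group can meet only if their parameters have the same diagonal restriction $\phi$. For every connected reductive group and every discrete $\phi$, we prove that the local Arthur parameters with diagonal restriction $\phi$ form a Boolean lattice. They are canonically indexed by the subsets of a finite set of simple parameters, and exchanging the two copies of $\SL_2(\BC)$ corresponds to taking complements. Deleting an element of a subset defines raising operators for arbitrary groups, and we show that these operators increase the closure ordering. The proof uses no classification.

As applications, we determine and count the microlocal Arthur packets containing any representation with cuspidal enhanced $L$-parameter. For the unipotent supercuspidal representations of $G_2$, $F_4$ and $E_8$, these packets are indexed by graphs on $3$, $4$ and $5$ vertices.
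\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a $p$-adic field and $G$ a quasi-split connected reductive group over $F$, with $L$-group ${}^LG=\widehat G\rtimes W_F$. A local Arthur parameter of $G$ is an $L$-homomorphism
\[ \psi: W_F\times \SL_2^D(\BC)\times \SL_2^A(\BC)\longrightarrow {}^LG \]
which is bounded on $W_F$ and algebraic on the Deligne and Arthur copies of $\SL_2(\BC)$. Its \emph{diagonal restriction} and its \emph{dual} are
\[ \psi^{\Delta}(w,x)=\psi(w,x,x),\qquad \widehat\psi(w,x,y)=\psi(w,y,x). \]
The local Arthur packets $\Pi_\psi$ are not disjoint, but two of them can meet only when their diagonal restrictions are conjugate. The intersection problem therefore takes place inside the sets
\[ \wPsi_\phi:=\{\psi\ |\ \psi^\Delta=\phi\},\qquad \Psi_\phi:=\wPsi_\phi/\CS_\phi. \]
Here $\phi$ is a fixed tempered $L$-homomorphism and $\CS_\phi:=Z_{\widehat G}(\phi)/Z(\widehat G)^{W_F}$. Thus $\wPsi_\phi$ consists of homomorphisms, and $\Psi_\phi$ of their equivalence classes.

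For $\Sp_{2n}$ and split $\SO_{2n+1}$, Hazeltine, Liu and Lo (\cite{HLL22}) and Atobe (\cite{Ato23}) computed the set
\[ \Psi(\pi):=\{\psi\ |\ \pi\in\Pi_\psi\} \]
by means of explicit operators on extended multi-segments. In \cite{HLL22}, the \emph{raising} operators among them organize $\Psi(\pi)$ into a partially ordered set, and $|\Psi(\pi)|$ is shown to be a power of $2$ times a power of $3$ when $\pi$ is supercuspidal. See \cite{HLL26} for even orthogonal groups and \cite{HKT26} for counts in the tempered case. These operators are defined through the standard representation of $\widehat G$, so they make no sense for other groups.

\begin{ques}\label{ques intro}
For an arbitrary $G$, what is the structure of $\Psi_\phi$, and what are the raising operators?
\end{ques}

For general $G$, we take $\Pi_\psi$ to be the microlocal packet of \cite{ABV92,Vog93,CFMMX22}, recalled in \S\ref{sec packets}. For classical groups it agrees with the packet of \cite{Art13}, by \cite{CHLLRX26} and under the twisted Kazhdan--Lusztig hypothesis assumed there. Beyond classical groups, the results on Question \ref{ques intro} that we know of proceed case by case. The infinitesimal parameters $G_2(a_1)$ and $F_4(a_3)$ were studied in \cite{CFZ22,BL25}. Ciubotaru and Okada (\cite{CO26}) gave a criterion for recognizing the members of $\Psi_\phi$, and used it to tabulate them, with their packets, for all Dynkin gradings of exceptional Lie algebras.

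In this paper, we answer Question \ref{ques intro} uniformly for all $G$ when $\phi$ is \emph{discrete}, that is, when $\CS_\phi$ is finite. This covers every $\psi$ whose packet contains a representation with discrete $L$-parameter. Write $S_m$ for the irreducible representation of $\SL_2(\BC)$ of dimension $m$, and $1$ for the trivial representation of $W_F$.

\begin{defn}\label{def index}\
\begin{enumerate}
\item Let $d(\phi)$ be the multiplicity of $1\otimes S_3$ in $\Ad\circ\phi$. It is the order of the pole of $L(s,\Ad\circ\phi)$ at $s=-1$.
\item The \emph{index} $\ind(\psi)$ is the sum over $m\geq1$ of the multiplicities of $1\otimes S_m\otimes S_{m+2}$ in $\Ad\circ\psi$.
\item We call $\psi$ \emph{simple} if $\ind(\psi)=1$, and let $P_\phi\subseteq\wPsi_\phi$ be the set of simple members.
\end{enumerate}
\end{defn}

Let $h^A_\psi$ be the image of $\mathrm{diag}(1,-1)$ under the differential of $\psi|_{\SL_2^A(\BC)}$, and let $B$ be the Killing form of the derived group of $\widehat G$. Our main result is the following.

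\begin{thm}[\S\ref{sec proof main}]\label{thm main}
Let $G$ be arbitrary and let $\phi$ be discrete.
\begin{enumerate}
\item The set $P_\phi$ has exactly $d(\phi)$ elements.
\item The map
\[ \psi\longmapsto I(\psi):=\{p\in P_\phi\ |\ B(h^A_p,h^A_\psi)>0\} \]
is an $\CS_\phi$-equivariant bijection from $\wPsi_\phi$ onto the set of all subsets of $P_\phi$.
\item We have $|I(\psi)|=\ind(\psi)$ and $I(\widehat\psi)=P_\phi\setminus I(\psi)$.
\end{enumerate}
\end{thm}

The numbers $B(h^A_p,h^A_\psi)$ are real, as the proof shows. Write $\psi_I$ for the parameter attached to $I\subseteq P_\phi$. Then $\psi_\emptyset$ is the tempered parameter $\phi$, and $\psi_{P_\phi}$ is its dual. For $p\in I$, we define the \emph{raising operator}
\[ R_p(\psi_I):=\psi_{I\setminus\{p\}}. \]
Chains of raising operators define a partial order $\geq_O$ on $\Psi_\phi$, which is graded by the index. We compare it with the closure, Deligne and Arthur orderings $\geq_C$, $\geq_D$, $\geq_A$ (see \S\ref{sec orderings}). The next theorem is the analogue for these three orderings of \cite[Theorem 1.8(1)]{HLL22}.

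\begin{thm}[\S\ref{sec proof order}]\label{thm order}
Let $\phi$ be discrete, $\psi\in\wPsi_\phi$ and $p\in I(\psi)$. Then $R_p(\psi)$ is strictly greater than $\psi$ in each of the orderings $\geq_C$, $\geq_D$ and $\geq_A$.
\end{thm}

We comment on the proofs. The members of $\wPsi_\phi$ are the idempotents of a commutative nonassociative algebra of dimension $d(\phi)$. The key observation is that discreteness of $\phi$ forces this algebra to satisfy the \emph{reverse} of the Norton inequality for Griess algebras (Proposition \ref{prop Norton}). Fox (\cite{Fox22}) studied this inequality under the name of nonpositive sectional nonassociativity, and the spectral gap in Lemma \ref{lem basic}(2) is his. It is also classical that a generic algebra of dimension $d$ has $2^d$ complex idempotents (see \cite{KT18}). We show that the inequality gives much more, namely a canonical basis of idempotents whose subsets label all the others. The raising operators come from a gradient flow, which is the $\mathrm{SU}(2)$-equivariant part of the form of Nahm's equations used by Kronheimer (\cite{Kro90}).

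We now give two applications.

\subsection{Local Arthur packets containing a supercuspidal representation}
Supercuspidal representations are expected to be exactly those whose enhanced $L$-parameter $(\phi,\rho)$ is cuspidal in the sense of \cite{AMS18}. This is known, for instance, for classical groups and for unipotent representations of adjoint groups. For $s\in\CS_\phi$, let $d(\phi,s)$ be the multiplicity of $1\otimes S_3$ in the $s$-fixed part of $\Ad\circ\phi$.

\begin{thm}[\S\ref{sec cuspidal}]\label{thm cuspidal}
Let $\pi$ be a representation of $G(F)$, or of a pure inner form, whose enhanced $L$-parameter $(\phi,\rho)$ is bounded and cuspidal. Then $\Psi(\pi)=\Psi_\phi$, and $\pi$ has multiplicity $\dim\rho$ in each of these packets. Hence $(\Psi(\pi),\geq_O)$ is the quotient by $\CS_\phi$ of a Boolean lattice of rank $d(\phi)$, and
\[ |\Psi(\pi)|=\frac{1}{|\CS_\phi|}\sum_{s\in\CS_\phi}2^{d(\phi,s)}. \]
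\end{thm}

For classical groups, the equality $\Psi(\pi)=\Psi_\phi$ is due to M{\oe}glin (see \cite[Theorem 7.5]{GGP20}). In general it is a short consequence of a theorem of Ginzburg. The substance of Theorem \ref{thm cuspidal} is the structure and the count, which specialize to the formula of \cite[\S8.1]{HLL22} (see \S\ref{sec classical}).

\subsection{Exceptional groups and graphs}
Let $G$ be split of type $G_2$, $F_4$ or $E_8$, and put $n=3,4,5$ respectively. Let $\phi_0$ be trivial on $W_F$, with $\SL_2(\BC)$ of type $G_2(a_1)$, $F_4(a_3)$ or $E_8(a_7)$. Then $\CS_{\phi_0}$ is the symmetric group $\mathfrak S_n$.

\begin{thm}[\S\ref{sec graphs}]\label{thm graphs}
There is a canonical bijection between $\Psi_{\phi_0}$ and the isomorphism classes of simple graphs on $n$ vertices. In particular, $|\Psi_{\phi_0}|=4$, $11$, $34$ respectively. Under this bijection,
\begin{enumerate}
\item the centralizer of $\psi$ in $\widehat G$ is the automorphism group of the graph;
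\item $\ind(\psi)$ is the number of edges, and a raising operator deletes an edge;
\item $\widehat\psi$ corresponds to the complementary graph.
\end{enumerate}
\end{thm}

In Corollary \ref{cor table}, we deduce the set $\Psi(\pi)$ for every unipotent supercuspidal representation of these groups.

We do not solve the whole intersection problem for general groups. First, for $\pi$ not supercuspidal we do not determine which subset of $\Psi_\phi$ is $\Psi(\pi)$; by \cite{CO26} it can have two maximal elements. Second, Theorem \ref{thm main} fails without discreteness. For example, $\wPsi_\phi$ is infinite for $G=\mathrm{GL}_4$ and $\phi=S_1\oplus S_3$.

The paper is organized as follows. In \S\ref{sec prelim}, we fix notation. In \S\ref{sec algebra}, we construct the algebra attached to $\phi$. In \S\ref{sec idempotents}, we classify the idempotents of any algebra satisfying the reverse Norton inequality. In \S\ref{sec proofs}, we prove Theorems \ref{thm main} and \ref{thm order}. The applications are given in \S\ref{sec cuspidal} and \S\ref{sec examples}.

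\section{Notation and preliminaries}\label{sec prelim}

From now on, $\phi$ is bounded and discrete. Let $\s=\mathfrak{sl}_2(\BC)$, with standard basis $E_+,E_0,E_-$, so that $[E_0,E_\pm]=\pm2E_\pm$. Let $\g$ be the space of $\phi(W_F)$-fixed vectors in the Lie algebra of the derived group of $\widehat G$. We denote by $\one:\s\to\g$ the differential of $\phi|_{\SL_2(\BC)}$, and use it to make $\g$ an $\s$-module. Discreteness means that
\begin{equation}\label{eq discrete}
\g^{\s}=0.
\end{equation}
If $\one=0$, then $\g=0$ and all our statements are trivial. We exclude this case.

The group $\phi(W_F\times\mathrm{SU}(2))$ acts through a relatively compact group of automorphisms, so it preserves a compact real form of the derived Lie algebra. The $\phi(W_F)$-fixed vectors of this form make up a real form $\mathfrak k$ of $\g$. It contains $\one(\mathfrak{su}(2))$, and $(\cdot,\cdot):=-B$ is positive definite on it. In particular, $\g$ is reductive.

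\subsection{The Vogan variety and the orderings}\label{sec orderings}
Put $h=\one(E_0)$, and let $\g_i$ be the $i$-eigenspace of $\ad h$ on $\g$. The Vogan variety of $\phi$ is $V=\g_2$. It carries an action of the centralizer $H$ of $\phi(W_F)$ and $h$ in $\widehat G$. The tangent space to the orbit of $v\in V$ is $[\g_0,v]$, and the orbit $O$ of $\one(E_+)$ is the unique open one. The classes of local Arthur parameters with the same infinitesimal parameter as $\phi$ are exactly the members of $\Psi_\phi$. For these facts, see \cite{CFMMX22} or \cite[\S3]{CO26}.

For $\psi\in\wPsi_\phi$, let $x_\psi\in V$ be the image of $E_+$ under the differential of $\psi|_{\SL_2^D(\BC)}$, and put $C_\psi=H\cdot x_\psi$. We write
\begin{itemize}
\item $\psi'\geq_C\psi$ if $x_\psi\in\overline{C_{\psi'}}$;
\item $\psi'\geq_D\psi$ if $x_\psi\in\overline{\widehat G\cdot x_{\psi'}}$;
\item $\psi'\geq_A\psi$ if $\widehat\psi\geq_D\widehat{\psi'}$.
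\end{itemize}
For $\Sp_{2n}$ and $\SO_{2n+1}$, these are the orderings of the same names in \cite{HLL22}.

\subsection{Local Arthur packets}\label{sec packets}
An enhanced local Langlands correspondence attaches a simple $H$-equivariant perverse sheaf $\mathcal P(\pi)$ on $V$ to each irreducible representation $\pi$ of a pure inner form of $G$ with the infinitesimal parameter of $\phi$. Let $m(\pi,\psi)$ be the multiplicity of the conormal bundle of $C_\psi$ in the characteristic cycle of $\mathcal P(\pi)$. Then
\[ \Pi_\psi:=\{\pi\ |\ m(\pi,\psi)>0\}. \]
If $\pi$ has enhanced parameter $(\phi,\rho)$, then $\mathcal P(\pi)=\IC(O,\mathcal L_\rho)$ for a local system $\mathcal L_\rho$ of rank $\dim\rho$. The correspondence serves only to name sheaves as representations. Where it is not known, $\pi$ should be read as an enhanced $L$-parameter. Theorems \ref{thm main}, \ref{thm order} and \ref{thm graphs} do not involve it.

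\section{Local Arthur parameters as idempotents}\label{sec algebra}

In this section, we translate Theorem \ref{thm main} into a statement about a real algebra.

\begin{defn}
Let $J_\BC=\Hom_{\s}(\s,\g)$. For $a,b\in J_\BC$, define $ab\in J_\BC$ by
\[ (ab)([X,Y])=\tfrac12\big([a(X),b(Y)]+[b(X),a(Y)]\big),\qquad X,Y\in\s. \]
Let $J=\Hom_{\mathfrak{su}(2)}(\mathfrak{su}(2),\mathfrak k)$, a real form of the algebra $J_\BC$. We write $L_a$ for multiplication by $a$.
\end{defn}

The product is well defined because the right hand side is alternating and equivariant in $(X,Y)$, and the bracket $\bigwedge^2\s\to\s$ is an isomorphism. It is commutative with unit $\one$, and $\dim_\R J=d(\phi)$. The group $\CS_\phi$ acts on $J_\BC$ by automorphisms.

\begin{lemma}\label{lem idempotent}
Let $c_\psi$ be the differential of $\psi|_{\SL_2^A(\BC)}$. Then $\psi\mapsto c_\psi$ is an $\CS_\phi$-equivariant bijection from $\wPsi_\phi$ onto $\{c\in J_\BC\ |\ c^2=c\}$, and $c_{\widehat\psi}=\one-c_\psi$.
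\end{lemma}
\begin{proof}
A member of $\wPsi_\phi$ is the same as a pair of Lie algebra homomorphisms $c',c:\s\to\g$ with commuting images and $c'+c=\one$. For such a pair, we have $[\one(X),c(Y)]=c([X,Y])$. So $c\in J_\BC$, and $c^2=c$ because $c$ is a homomorphism.

Conversely, an idempotent $c$ is a homomorphism, and so is the idempotent $\one-c$. Their images commute, since
\[ [(\one-c)(X),c(Y)]=c([X,Y])-c([X,Y])=0. \qedhere \]
\end{proof}

Fix a basis $X_1,X_2,X_3$ of $\mathfrak{su}(2)$ with $[X_i,X_j]=\sum_k\epsilon_{ijk}X_k$, and write $a_i=a(X_i)$. By Schur's lemma, there is an inner product $\langle\cdot,\cdot\rangle$ on $J$ such that
\[ (a_i,b_j)=\delta_{ij}\langle a,b\rangle. \]
It is a positive multiple of $B(a(E_0),b(E_0))$.

\begin{prop}\label{prop Norton}
For all $a,b,c\in J$, we have $\langle ab,c\rangle=\langle a,bc\rangle$ and
\begin{equation}\label{eq Norton}
\langle a^2,b^2\rangle\leq\langle ab,ab\rangle.
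\end{equation}
\end{prop}
\begin{proof}
The trilinear form $([a(X),b(Y)],c(Z))$ on $\mathfrak{su}(2)$ is invariant, so it equals $T(a,b,c)\det(X,Y,Z)$ for a scalar $T(a,b,c)$. Both $([\cdot,\cdot],\cdot)$ and $\det$ are alternating, so $T$ is symmetric. Since $\langle ab,c\rangle=T(a,b,c)$, the first assertion follows.

Next, put $M_{ij}=[a_i,b_j]$. By the definition of the product,
\[ M_{ij}=\sum_k\epsilon_{ijk}(ab)_k+M_{ij}^+,\qquad M^+_{ij}=M^+_{ji}. \]
The element $\sum_iM_{ii}$ is $\s$-invariant, so it vanishes by \eqref{eq discrete}. The Jacobi identity and the invariance of $(\cdot,\cdot)$ give
\[ ([a_i,a_j],[b_i,b_j])=(M_{ii},M_{jj})-(M_{ij},M_{ji}). \]
Summing over $i$ and $j$, we obtain
\[ 6\langle a^2,b^2\rangle=6\langle ab,ab\rangle-\sum_{i,j}(M_{ij}^+,M_{ij}^+), \]
which proves \eqref{eq Norton}.
\end{proof}

\begin{lemma}\label{lem eigenvalues}
For $\psi\in\wPsi_\phi$, the index of $\psi$ is the number of eigenvalues of $L_{c_\psi}$ that are at least $1$, counted with multiplicity.
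\end{lemma}
\begin{proof}
Put $c=c_\psi$, and decompose $\g$ under $\SL_2^D(\BC)\times\SL_2^A(\BC)$ into summands $S_m\otimes S_n$. By \eqref{eq discrete}, there is no summand with $m=n$. By the Clebsch--Gordan rule, each summand with $|m-n|=2$ contributes a line to $J_\BC$, and the others contribute nothing. Let $b$ span such a line.

Put $A_i=\ad c_i$, $T_i=\ad\one_i$ and $D_i=T_i-A_i$. The equivariance of $b$ gives
\[ \sum_iA_iT_ib_3=-[c_1,b_2]+[c_2,b_1]=-2(cb)_3. \]
On the other hand, $2\sum_iA_iT_i=\sum_i(T_i^2+A_i^2-D_i^2)$, and $\sum_iX_i^2$ acts on $S_k$ by $-(k^2-1)/4$. Therefore
\[ cb=\left(\frac12+\frac{n^2-m^2}{16}\right)b. \]
This eigenvalue is $(m+3)/4\geq1$ if $n=m+2$, and it is $(1-n)/4\leq0$ if $m=n+2$.
\end{proof}

\section{Idempotents under the reverse Norton inequality}\label{sec idempotents}

In this section, $J$ is any nonzero commutative real algebra of finite dimension $d$, not necessarily associative, with unit $\one$. We assume that it has an inner product satisfying both conclusions of Proposition \ref{prop Norton}. In particular, every $L_a$ is self-adjoint. We put $\kappa=\|\one\|^2$.

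For an idempotent $c$, let $\ind(c)$ be the number of eigenvalues of $L_c$ that are at least $1$. It vanishes only for $c=0$, since $L_cc=c$. Let $P$ be the set of idempotents of index $1$. Our goal is the following theorem.

\begin{thm}\label{thm algebra}\
\begin{enumerate}
\item Every idempotent of $J\otimes\BC$ lies in $J$, and $P$ is a basis of $J$.
\item The map $c\mapsto I(c):=\{p\in P\ |\ \langle p,c\rangle>0\}$ is a bijection from the idempotents onto the subsets of $P$. We have $|I(c)|=\ind(c)$ and $I(\one-c)=P\setminus I(c)$.
\item Suppose that $p\in I(c)$ and $I(c')=I(c)\setminus\{p\}$. Then the equation $\dot a=a^2-a$ has a solution $a:\R\to J$ with $a(-\infty)=c$ and $a(+\infty)=c'$. Moreover, $\|c'\|<\|c\|$.
\end{enumerate}
\end{thm}

\subsection{First properties}

\begin{lemma}\label{lem basic}\
\begin{enumerate}
\item Every idempotent of $J\otimes\BC$ lies in $J$.
\item \textup{(\cite[Lemma 8.3]{Fox22})} If $c$ is an idempotent, then $L_c$ has no eigenvalue in the open interval $(0,1)$.
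\item There are finitely many idempotents.
\end{enumerate}
\end{lemma}
\begin{proof}
If $a+ib$ is idempotent, then $a^2=a+b^2$ and $ab=b/2$. Hence
\[ \tfrac12\|b\|^2+\|b^2\|^2=\langle a^2,b^2\rangle\leq\|ab\|^2=\tfrac14\|b\|^2, \]
so $b=0$. For Part (2), let $cb=\lambda b$ with $\|b\|=1$. Then \eqref{eq Norton} reads $\lambda\leq\lambda^2$. For Part (3), the idempotents form a compact set because $\|c\|^2=\langle c,\one\rangle$. They are isolated because $2L_c-1$ is invertible.
\end{proof}

For $p\in P$, put $\ell_p(a)=\langle p,a\rangle/\|p\|^2$, so that $\ell_p(\one)=1$. By Lemma \ref{lem basic}(2), the operator $L_p$ is negative semidefinite on $p^\perp$. Since $\langle p,ab\rangle=\langle L_pa,b\rangle$, we can write
\begin{equation}\label{eq Lorentz}
\ell_p(ab)=\ell_p(a)\ell_p(b)-N_p(a,b),
\end{equation}
where $N_p$ is a positive semidefinite symmetric bilinear form on $J$.

\begin{lemma}\label{lem independent}
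The set $P$ is linearly independent.
\end{lemma}
\begin{proof}
By \eqref{eq Lorentz}, every idempotent $c$ satisfies $\ell_p(c)\leq\ell_p(c)^2$. That is,
\begin{equation}\label{eq gap}
\ell_p(c)\leq0\quad\text{or}\quad\ell_p(c)\geq1.
\end{equation}
Suppose $p,p'\in P$ and $\langle p,p'\rangle>0$. Then $\langle p,p'\rangle$ is at least both $\|p\|^2$ and $\|p'\|^2$, so $\|p-p'\|^2\leq0$. Thus distinct members of $P$ have non-positive inner products. They also lie in the open half-space $\langle\cdot,\one\rangle>0$. As for simple roots, these two properties imply linear independence.
\end{proof}

\subsection{A gradient flow}
It is convenient to use the variable $u=2a-\one$. Consider the vector field
\[ Y(u)=u^2-\one, \]
which is the gradient of $\Phi(u)=\frac13\langle u^2,u\rangle-\langle u,\one\rangle$. Its zeros are the points $u_c=2c-\one$ with $c$ idempotent. The linearization at $u_c$ is $2(2L_c-1)$. Hence $u_c$ is hyperbolic, and its stable manifold has codimension $\ind(c)$.

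We need an a priori bound, which we state so that it also applies to deformations of $Y$.

\begin{lemma}\label{lem bound}
Let $Z$ be a smooth vector field on $J$ such that, for some constant $C$,
\[ \|Z(u)\|\leq C(1+\|u\|^2),\qquad\langle Z(u),\one\rangle\geq\|u\|^2-\kappa. \]
\begin{enumerate}
\item The half-space $\Omega=\{u\ |\ \langle u,\one\rangle>\kappa\}$ is forward invariant. A forward trajectory which avoids $\Omega$ exists for all $t\geq0$ and is bounded.
\item All trajectories which are defined and bounded on $\R$ lie in one open ball, whose radius depends only on $C$ and $\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
Along a trajectory, $\tau=\langle u,\one\rangle$ satisfies
\[ \dot\tau\geq\|u\|^2-\kappa\geq\tau^2/\kappa-\kappa. \]
So $\Omega$ is forward invariant, and $\tau$ is bounded below in forward time. Also, $|\tau|\leq\kappa$ on a trajectory as in Part (2), since otherwise $\tau$ would be unbounded in one time direction.

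Suppose that $|\tau|\leq K$ on a time interval of length at most $1$. On this interval we have $\int\|u\|^2\,dt\leq2K+\kappa$, so $u$ varies by at most $C(1+2K+\kappa)$. This excludes blow-up in finite time. If the interval has length $1$, then $\|u\|^2\leq2K+\kappa$ at some point of it. Hence $\|u\|$ is bounded on it in terms of $C$, $K$ and $\kappa$. Both parts follow.
\end{proof}

\begin{prop}\label{prop basis}
The set $P$ is a basis of $J$, and there are constants $w_p>0$ such that
\begin{equation}\label{eq weights}
\langle a,\one\rangle=\sum_{p\in P}w_p\ell_p(a)\qquad\text{for all }a\in J.
\end{equation}
\end{prop}
\begin{proof}
Let $U=\{u\ |\ \ell_p(u)<0\text{ for all }p\in P\}$. This is an open convex cone containing the sink $u_0=-\one$. By \eqref{eq Lorentz}, we have $\ell_p(Y(u))\leq\ell_p(u)^2-1$, so $U$ is forward invariant under $Y$.

Let $U_0$ be the set of points of $U$ whose trajectory converges to $-\one$, and $U_\infty$ the set of those whose forward trajectory meets $\Omega$. These sets are open and disjoint. By Lemma \ref{lem bound}(1), any other point of $U$ has a bounded forward trajectory. As $Y$ is a gradient field with finitely many zeros, this trajectory converges to some $u_c\in\overline U$ with $c\neq0$. We have $c\notin P$, because $\ell_p(u_p)=1$. Hence $\ind(c)\geq2$.

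It follows that $U\setminus(U_0\cup U_\infty)$ is closed in $U$ and is contained in a countable union of submanifolds of codimension at least $2$. Such a set does not disconnect $U$. Since $U_0$ is non-empty, $U_\infty$ is empty.

Therefore $\langle\cdot,\one\rangle$ is bounded above on the cone $U$, so it is non-positive on $\overline U=\{u\ |\ \ell_p(u)\leq0\text{ for all }p\}$. By Farkas' lemma, \eqref{eq weights} holds with some $w_p\geq0$. Applying it to $a^2$ and using \eqref{eq Lorentz}, we get
\[ \|a\|^2\leq\sum_{p\in P}w_p\ell_p(a)^2. \]
So the elements $p$ with $w_p>0$ span $J$. By Lemma \ref{lem independent}, they exhaust $P$ and form a basis.
\end{proof}

\subsection{Proof of Theorem \ref{thm algebra}}
Part (1) is Lemma \ref{lem basic}(1) together with Proposition \ref{prop basis}. For the other parts, we deform $Y$ to a vector field whose coordinates are decoupled. For $\epsilon\in[0,1]$, put
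\[ q_p^\epsilon(a,b)=\ell_p(a)\ell_p(b)-\epsilon N_p(a,b). \]
The $\ell_p$ are coordinates on $J$, so we can define $Y_\epsilon$ by
\[ \ell_p(Y_\epsilon(u))=q_p^\epsilon(u,u)-1,\qquad p\in P. \]
Then $Y_1=Y$, and $Y_0$ is the product of $d$ copies of the equation $\dot z=z^2-1$. Since $N_p$ is positive semidefinite, \eqref{eq Lorentz} and \eqref{eq weights} give
\begin{equation}\label{eq key}
\sum_pw_pq_p^\epsilon(a,a)\geq\|a\|^2,\qquad\sum_pw_p=\kappa.
\end{equation}
In particular, Lemma \ref{lem bound} applies to every $Y_\epsilon$, with a constant $C$ independent of $\epsilon$.

\textbf{Step 1.} We show that every zero $u$ of $Y_\epsilon$ is hyperbolic. Such a zero satisfies
\begin{equation}\label{eq zero}
\ell_p(u)^2=1+\epsilon N_p(u,u)\geq1,\qquad p\in P.
\end{equation}
Suppose that $b\in J\otimes\BC$ is an eigenvector of the linearization at $u$, with eigenvalue $2i\omega$ for some $\omega\in\R$. This means that
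\[ \epsilon N_p(u,b)=(\ell_p(u)-i\omega)\ell_p(b),\qquad p\in P. \]
By the Cauchy--Schwarz inequality for $\epsilon N_p$ and by \eqref{eq zero},
\[ \ell_p(u)^2|\ell_p(b)|^2\leq|\epsilon N_p(u,b)|^2\leq\ell_p(u)^2\,\epsilon N_p(b,\bar b). \]
Hence $q_p^\epsilon(b,\bar b)\leq0$ for all $p$. Applying \eqref{eq key} to the real and imaginary parts of $b$ gives $b=0$, a contradiction.

\textbf{Step 2.} We prove Part (2). By \eqref{eq key}, every zero of $Y_\epsilon$ satisfies $\|u\|^2\leq\kappa$. So the set $\{(u,\epsilon)\ |\ Y_\epsilon(u)=0\}$ is compact. By Step 1 and the implicit function theorem, it is a finite covering of $[0,1]$, hence a disjoint union of arcs. Along each arc, the signs of the $\ell_p(u)$ are constant by \eqref{eq zero}, and the unstable dimension is constant by Step 1.

At $\epsilon=0$ there is exactly one zero for each choice of signs, and its unstable dimension is the number of positive signs. The same therefore holds at $\epsilon=1$. By \eqref{eq gap}, we have $\ell_p(u_c)>0$ if and only if $\langle p,c\rangle>0$. Finally, $u_{\one-c}=-u_c$. This proves Part (2).

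\textbf{Step 3.} We prove Part (3) using the Conley index (\cite{Con78}). We need three of its standard properties. It is constant in a continuous family of flows with a common isolating neighborhood. It takes products to smash products and disjoint unions to wedge sums. For a hyperbolic zero of unstable dimension $k$, it is the pointed $k$-sphere.

Put $I=I(c)$. Let $\mathcal N$ be the set of $u$ in the closure of the ball of Lemma \ref{lem bound}(2) such that
\[ \ell_r(u)\geq0\ \text{ for }r\in I\setminus\{p\},\qquad\ell_r(u)\leq0\ \text{ for }r\in P\setminus I. \]
A trajectory of $Y_\epsilon$ which stays in $\mathcal N$ for all time does not touch the boundary sphere. It does not touch a wall $\ell_r=0$ with $r\neq p$ either, because $\ell_r(Y_\epsilon)\leq-1$ on that wall, so that it would cross it. Thus $\mathcal N$ is an isolating neighborhood for every $\epsilon$.

At $\epsilon=0$, the invariant set in $\mathcal N$ is the product of $d-1$ zeros of $\dot z=z^2-1$ with the segment $[-1,1]$ in the coordinate $\ell_p$. This segment has the index pair $([-2,2],\{2\})$, so its index is trivial. Hence the index of $\mathcal N$ is trivial for every $\epsilon$.

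At $\epsilon=1$, the only zeros in $\mathcal N$ are $u_c$ and $u_{c'}$. If they made up the whole invariant set, the index would be a wedge of two spheres. So $\mathcal N$ contains a non-constant complete trajectory $u(t)$. As $Y$ is a gradient field, this trajectory joins the two zeros. The function $\ell_p$ can only cross $0$ downwards, so the trajectory runs from $u_c$ to $u_{c'}$. Then $a(t)=(u(t/2)+\one)/2$ is the required solution. Finally, $\Phi$ increases strictly along $u(t)$, and $\Phi(u_c)=\frac23(\kappa-2\|c\|^2)$. Hence $\|c'\|<\|c\|$, and the proof is complete. \qed

\section{Theorems \ref{thm main} and \ref{thm order}}\label{sec proofs}

We return to the algebra $J$ attached to $\phi$.

\subsection{The Boolean lattice}\label{sec proof main}

\begin{proof}[Proof of Theorem \ref{thm main}]
By Proposition \ref{prop Norton}, Theorem \ref{thm algebra} applies to $J$. Lemmas \ref{lem idempotent} and \ref{lem eigenvalues} identify $\wPsi_\phi$ with the idempotents, $\ind(\psi)$ with $\ind(c_\psi)$, and $P_\phi$ with $P$. The number $B(h_p^A,h_\psi^A)$ is a positive multiple of $\langle c_p,c_\psi\rangle$, so the two definitions of $I$ agree. The equivariance follows from the invariance of $B$.
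\end{proof}

\begin{cor}\label{cor count}
We have
\[ \sum_{\psi\in\Psi_\phi}t^{\ind(\psi)}=\frac1{|\CS_\phi|}\sum_{s\in\CS_\phi}\ \prod_{\gamma}\big(1+t^{|\gamma|}\big), \]
where $\gamma$ runs over the cycles of $s$ on $P_\phi$. The number of these cycles is $d(\phi,s)$.
\end{cor}
\begin{proof}
The formula is Burnside's lemma for the subsets of $P_\phi$ of each given size. Since $P_\phi$ gives a basis of $J_\BC$ permuted by $s$, the number of cycles is $\dim J_\BC^s=d(\phi,s)$.
\end{proof}

\subsection{Raising operators and the closure ordering}\label{sec proof order}

The following lemma is a graded form of a result of Kronheimer (\cite{Kro90}). We give a direct proof.

\begin{lemma}\label{lem closure}
Let $a:\R\to J$ be a solution of $\dot a=a^2-a$ with $a(-\infty)=c$ and $a(+\infty)=c'$. Then $c'(E_+)$ lies in the closure of $H\cdot c(E_+)$.
\end{lemma}
\begin{proof}
We have $a(E_0)\in\g_0$, $a(E_+)\in V$ and $2a^2(E_+)=[a(E_0),a(E_+)]$. Hence $(a(t),a(t)(E_+))$ is a trajectory of the vector field
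\[ (a,v)\longmapsto\left(a^2-a,\ \tfrac12[a(E_0)-h,v]\right) \]
on $J\times V$. Along any trajectory of this field, $v$ stays in a single $H^\circ$-orbit. Put $x=c(E_+)$ and $C=H^\circ\cdot x$. It suffices to show that $a(t)(E_+)\in C$ for some $t$.

The point $(c,x)$ is a zero of the field, and $J\times C$ is an invariant submanifold through it. On the normal space $V/[\g_0,x]$, the linearization acts by $\frac12\ad c(E_0)-1$. This space is isomorphic to $V\cap\ker\ad c(E_-)$, on which the eigenvalues of $\ad c(E_0)$ are non-positive. So all normal eigenvalues are negative. Consequently, the strong unstable manifolds of $(c,x)$ in $J\times C$ and in $J\times V$ have the same dimension, and they coincide near $(c,x)$.

Since $c$ is a hyperbolic zero of $a^2-a$, the convergence $a(t)\to c$ as $t\to-\infty$ is exponential. So our trajectory lies in the strong unstable manifold, and $a(t)(E_+)\in C$ for $t\ll0$.
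\end{proof}

\begin{proof}[Proof of Theorem \ref{thm order}]
Put $\psi'=R_p(\psi)$, $c=c_\psi$ and $c'=c_{\psi'}$. Let $a(t)$ be the solution given by Theorem \ref{thm algebra}(3). Since $x_{\widehat\psi}=c(E_+)$ and $x_{\widehat{\psi'}}=c'(E_+)$, Lemma \ref{lem closure} gives $\psi'\geq_A\psi$.

The curve $\one-a(-t)$ solves the same equation, and it runs from $\one-c'$ to $\one-c$. Lemma \ref{lem closure} now gives $x_\psi\in\overline{C_{\psi'}}$. Hence $\psi'\geq_C\psi$ and $\psi'\geq_D\psi$.

It remains to check strictness. The Killing norm of the neutral element of an $\mathfrak{sl}_2$-triple depends only on its nilpotent $\widehat G$-orbit. We have $\|c'\|<\|c\|$, and $\|\one-c\|^2=\kappa-\|c\|^2$ gives $\|\one-c'\|>\|\one-c\|$. So all the orbits just compared are distinct.
\end{proof}

\section{Local Arthur packets containing supercuspidal representations}\label{sec cuspidal}

In this section, we prove Theorem \ref{thm cuspidal}. Let $j:O\to V$ be the inclusion. By \eqref{eq discrete}, we have $\dim\g_0=\dim V$. Fixing bases, we put
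\[ f(v)=\det\big(\g_0\to V,\ \xi\mapsto[\xi,v]\big), \]
so that $O=\{f\neq0\}$. We use Ginzburg's theorem (\cite[Theorem 3.2]{Gin86}) that the characteristic cycle of $Rj_*\BC_O[\dim V]$ is the limit, as $t\to0$, of the graphs of $t\,d\log f$ in $T^*V$.

\begin{prop}\label{prop CC}
Let $\mathcal L$ be an equivariant local system on $O$, and let $\psi\in\wPsi_\phi$. The conormal bundle of $C_\psi$ occurs in the characteristic cycle of $j_!\mathcal L[\dim V]$ with multiplicity equal to the rank of $\mathcal L$.
\end{prop}
\begin{proof}
The characteristic cycle depends only on the Euler characteristics of the stalks, and it is invariant under Verdier duality. So it suffices to show that the multiplicity for $Rj_*\BC_O[\dim V]$ is $1$.

Identify $T^*V$ with $V\times\g_{-2}$ by $B$, and consider the moment map
\[ \mu:T^*V\longrightarrow\g_0^*,\qquad\mu(v,y)(\xi)=B([\xi,v],y). \]
The polynomial $f$ is semi-invariant, with infinitesimal character
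\[ \chi(\xi)=\tr(\ad\xi|_V)-\tr(\ad\xi|_{\g_0}). \]
We claim that for $t\neq0$, the fiber $\mu^{-1}(t\chi)$ is the graph of $t\,d\log f$. This is clear over $O$, where $\mu(v,\cdot)$ is an isomorphism.

Let $v\in V\setminus O$. Choose a triple $(v,h_v,v')$ with $h_v\in\g_0$ and $v'\in\g_{-2}$, which is zero if $v=0$. Then $\nu=h-h_v$ centralizes $v$, so $\mu(v,y)(\nu)=0$ for all $y$. The kernel of $\ad v:\g_0\to V$ consists of highest weight vectors for this triple, so the eigenvalues of $\nu$ on it are non-positive. The cokernel is nonzero and is represented by lowest weight vectors, so the eigenvalues of $\nu$ on it are at least $2$. Therefore $\chi(\nu)>0$, and no point of $\mu^{-1}(t\chi)$ lies over $v$. This proves the claim.

Now put $y_\psi=c_\psi(E_-)$. It commutes with $x_\psi$, so $(x_\psi,y_\psi)$ is conormal to $C_\psi$. In a summand $S_m\otimes S_n$ of $\g$, the vectors killed by both $\ad x_\psi$ and $\ad y_\psi$ have $h$-weight $m-n$. This weight is nonzero by \eqref{eq discrete}. Hence the stabilizer of $(x_\psi,y_\psi)$ in $\g_0$ is zero, which means that $\mu$ is a submersion at this point. Near it, $\mu^{-1}(0)$ is smooth of dimension $\dim V$, so it equals the conormal bundle of $C_\psi$. Moreover, the fibers $\mu^{-1}(t\chi)$ converge to it with multiplicity one. Ginzburg's theorem now gives the result.
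\end{proof}

\begin{proof}[Proof of Theorem \ref{thm cuspidal}]
By definition, a cuspidal enhanced parameter $(\phi,\rho)$ is discrete. Also, $\mathcal L_\rho$ is a sum of restrictions to $O$ of cuspidal local systems on the nilpotent orbit of $\one(E_+)$ in $\g$. Lusztig proved that such local systems are clean on $V$ (\cite[\S4.4]{Lus95a}), that is,
\[ \mathcal P(\pi)=j_!\mathcal L_\rho[\dim V]. \]
By Proposition \ref{prop CC}, we get $m(\pi,\psi)=\dim\rho$ for every $\psi\in\Psi_\phi$. No other local Arthur parameter has the infinitesimal parameter of $\pi$, so $\Psi(\pi)=\Psi_\phi$. The remaining assertions follow from Theorem \ref{thm main} and from Corollary \ref{cor count} at $t=1$.
\end{proof}

\section{Classical and exceptional groups}\label{sec examples}

By Theorem \ref{thm main}, in order to describe $\Psi_\phi$ it is enough to exhibit $d(\phi)$ distinct simple parameters. We do this in two cases.

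\subsection{Symplectic and odd special orthogonal groups}\label{sec classical}
Let $G=\Sp_{2n}$ or $\SO_{2n+1}$. A discrete $\phi$ is a multiplicity free sum of representations $\sigma\otimes S_m$ of good parity, with $\sigma$ an irreducible representation of $W_F$. Among the summands with $m\geq2$, let $r$ be the number for which $\sigma\otimes S_{m-2}$ is also a (nonzero) summand, and let $k$ be the number of the others.

\begin{prop}\label{prop classical}
The ordered set $(\Psi_\phi,\geq_O)$ is the product of $k$ chains with two elements and $r$ chains with three elements.
\end{prop}
\begin{proof}
The algebra $\g$ is the direct sum over $\sigma$ of the orthogonal or symplectic Lie algebras of the multiplicity spaces $\bigoplus_mS_m$. Each summand with $m\geq2$ contributes one copy of $S_3$, and so does each pair $\sigma\otimes S_{m-2}$, $\sigma\otimes S_m$. Hence $d(\phi)=k+2r$. Consider the following two modifications of $\phi$.
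\begin{enumerate}
\item[(a)] For one of the $k$ summands, replace $\sigma\otimes S_m\otimes S_1$ by $\sigma\otimes S_1\otimes S_m$.
\item[(b)] For one of the $r$ summands, replace $\sigma\otimes(S_{m-2}\oplus S_m)\otimes S_1$ by $\sigma\otimes S_{m-1}\otimes S_2$.
\end{enumerate}
In both cases, the new summand contributes exactly one copy of $S_1\otimes S_3$ to the index. In (a), a cross term could contribute only if $\sigma\otimes S_{m-2}$ occurred in $\phi$. In (b), the cross terms have Arthur factor $S_2$ and do not contribute. So these parameters are simple.

The group $\CS_\phi$ acts through sign changes on the summands of $\phi$. It fixes each parameter in (a). Each parameter in (b) has two conjugates, which are exchanged when $\sigma\otimes S_{m-2}$ and $\sigma\otimes S_m$ receive opposite signs. We have thus found all $k+2r$ members of $P_\phi$, and $\CS_\phi$ swaps the $r$ pairs independently. The proposition follows from Theorem \ref{thm main}.
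\end{proof}

For supercuspidal $\pi$, this recovers the formula $|\Psi(\pi)|=2^k3^r$ of \cite[\S8.1]{HLL22}. For example, $\phi=S_1\oplus S_3\oplus S_5$ gives a $3\times3$ grid, which is the shape of the diagram of nine parameters in \cite[\S11.1]{HLL22}.

\subsection{\texorpdfstring{The groups $G_2$, $F_4$ and $E_8$}{The groups G2, F4 and E8}}\label{sec graphs}

\begin{proof}[Proof of Theorem \ref{thm graphs}]
We use two standard facts about the orbits $G_2(a_1)$, $F_4(a_3)$ and $E_8(a_7)$. First, their weighted Dynkin diagrams (\cite[\S13.1]{Car85}) give
\[ (\dim\g_2,\dim\g_4)=(4,1),\ (12,6),\ (40,30). \]
So $d(\phi_0)=\dim\g_2-\dim\g_4=\binom n2$. Second, the centralizer in $\widehat G$ of a transposition $t\in\mathfrak S_n$ has type $A_1+\widetilde A_1$, $A_1+C_3$ or $A_1+E_7$ respectively (see the tables in \cite{Som98}). Its first factor is a long root $\SL_2(\BC)$, whose center is generated by $t$.

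The homomorphism $\one$ takes values in the Lie algebra of this centralizer. Let $p_t$ be its component in the first factor, which is nonzero by \eqref{eq discrete}. Then $p_t$ is an idempotent. Under a long root $\SL_2(\BC)$, the Lie algebra is the sum of one copy of $S_3$ and of copies of $S_2$ and $S_1$. Hence $p_t$ has index $1$.

The map $t\mapsto p_t$ is equivariant. It is injective, because $t$ is the image of $-1\in\SL_2^A(\BC)$. By Theorem \ref{thm main}(1), it is a bijection from the $\binom n2$ transpositions onto $P_{\phi_0}$. A set of transpositions is the same as a simple graph on $\{1,\dots,n\}$, and all the assertions now follow from Theorem \ref{thm main}.
\end{proof}

\begin{exmp}
In type $E_8$, let the two copies of $\SL_2(\BC)$ be principal in the two factors of the subgroup of type $A_4+A_4$. The diagonal has type $E_8(a_7)$. The summands of $\Ad\circ\psi$ that contribute to the index are $S_1\otimes S_3$, two copies of $S_3\otimes S_5$ and two copies of $S_5\otimes S_7$. So the graph has five edges. It has an automorphism of order $5$, coming from the center of the subgroup. Hence it is the pentagon.
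\end{exmp}

By Lusztig's classification (\cite{Lus95b}), every unipotent supercuspidal representation $\pi$ of these groups has a cuspidal enhanced parameter $(\phi_x,\rho)$. Here $\phi_x$ is unramified, agrees with $\phi_0$ on $\SL_2(\BC)$, and sends Frobenius to an element $x\in\mathfrak S_n$.

\begin{cor}\label{cor table}
The set $\Psi(\pi)$ is in bijection with the $x$-invariant graphs on $\{1,\dots,n\}$, modulo the centralizer of $x$ in $\mathfrak S_n$. Its cardinality is given by the following table.
\begin{center}
\small
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$x$ & $1$ & $(12)$ & $(123)$ & $(12)(34)$ & $(1234)$ & $(123)(45)$ & $(12345)$\\
\hline
$G_2$ & $4$ & $4$ & $2$ & & & & \\
\hline
$F_4$ & $11$ & $12$ & $4$ & $9$ & $4$ & & \\
\hline
$E_8$ & $34$ & $40$ & $12$ & $30$ & $8$ & $8$ & $4$\\
\hline
\end{tabular}
\end{center}
\end{cor}
\begin{proof}
Restriction to $\SL_2^D(\BC)\times\SL_2^A(\BC)$ identifies $\wPsi_{\phi_x}$ with the $x$-fixed members of $\wPsi_{\phi_0}$, and $\CS_{\phi_x}$ is the centralizer of $x$. The first assertion therefore follows from Theorems \ref{thm cuspidal} and \ref{thm graphs}. By Burnside's lemma, the cardinality is the average of $2^{e(s)}$ over the elements $s$ commuting with $x$, where $e(s)$ is the number of orbits of $\langle x,s\rangle$ on the edges of the complete graph. For example, $n=5$ and $x=(12)$ give $(2^7+3\cdot2^5+2\cdot2^3)/6=40$. The other entries are computed in the same way.
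\end{proof}

\end{document}
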